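\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{{\cal V}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Str}{{\rm Str}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\half}{\frac12}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf Positive potentials in open string theory:\\ up to seven dimensions, and with massive shape moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 1-loop potential of type I string theory on flat manifolds, at fixed dilaton and supersymmetry breaking scale $M$. Tachyon free minima of non-negative energy were known in dimension $d\le5$, with flat closed string moduli. By letting the Scherk-Schwarz twist contain a rotation, we obtain a positive minimum in $d=7$, and positive, negative and exponentially small minima in $d=6$. These models have flat directions and obey the non-perturbative conditions on the gauge bundle. With one large direction, $d=7$ is optimal. We also lift closed string moduli, by taking all directions large. On $T^6$, a positive minimum has no Wilson line modulus and 20 massive shape moduli, but its $SO(32)$ bundle does not lift to $Spin(32)$. On $T^7/\Z_2^3$, a positive minimum obeys the non-perturbative conditions and has no flat Wilson line, metric or RR modulus.
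\end{abstract}

\section{Introduction}

When type I string theory is compactified on a torus with antiperiodic fermions along one large direction~\cite{SS}, a potential $\V$ of order $M^d$ is generated at 1-loop, where $M$ is the supersymmetry breaking scale. Its sign is that of the difference $n_F-n_B$ between the numbers of massless fermions and bosons, and charged fermions tend to make the Wilson lines (WLs) tachyonic. Refs.~\cite{P,ADLP} showed that tachyon free minima with $\V\ge0$ nevertheless exist for $d\le5$. They are minima at fixed $M$, up to exponentially suppressed terms. The closed string moduli are flat directions, and so are the WLs of some gauge factors. We use the word minimum in the same sense.

Later work left both limitations in place. Once non-perturbative conditions on the gauge bundle~\cite{deBoer} are imposed, a single toroidal model of this kind with $\V\ge0$ survives in $d\ge5$, namely the five-dimensional $SO(1)^{32}$ model~\cite{APP,ACP}. Four-dimensional orbifold examples exist, but their metric moduli are again flat~\cite{ACP}. In related heterotic models, some torus moduli can be lifted at points of enhanced symmetry~\cite{APP}. Positive potentials also occur when supersymmetry is broken at the string scale~\cite{stringscale}, a regime that we do not consider.

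The present work goes beyond both limitations. The results are listed below, where $\xi_d>0$ is the usual constant in $\V=(n_F-n_B)\xi_dM^d$. The last column says whether the non-perturbative conditions hold.
\begin{center}\small
\begin{tabular}{c|c|c|l|c}
$d$ & internal space & $\V$ at the minimum & moduli other than $M$ and dilaton & \\ \hline
$9,8$ & one large direction & always $<0$ & & \\
$7$ & $T^3/\Z_2$ & $\frac{93}{4}\,\xi_7M^7$ & flat & yes\\[2pt]
$6$ & $T^3/\Z_2\times S^1$ & $\frac{(5-m)(36+m)}{8}\,\xi_6M^6$, \ $0\le m\le8$ & massive or flat & yes\\[2pt]
$4$ & $T^6$ & $>0$ & no WL, metric massive, RR flat & no\\
$3$ & $T^7/\Z_2^3$ & $>0$ & no WL, metric massive, no RR & yes
\end{tabular}
\end{center}

Two mechanisms are involved. In $d=7,6$, the twist combines a rotation by $\pi$ with charge conjugation. The branes can then sit away from the orientifold planes, while most of their bosonic degrees of freedom are antiperiodic and raise the energy. In $d=4,3$, the $\half$-branes are frozen as in Refs.~\cite{P,ADLP}, and their positions are chosen so that $\V$ becomes a positive lattice sum with a strict minimum in the shape of the internal space.

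Several ingredients come from earlier work. Flat connections on $T^3/\Z_2$ of the type we use form the ``Higgs branch'' described for heterotic strings in Ref.~\cite{Acharya}. Casimir energies on flat manifolds were developed in Refs.~\cite{DZ,BM}. On a torus, a minimum in the shape requires a positive Casimir energy, as follows from a Laplace equation~\cite{ABBM,Zhang}. A flat $T^7/\Z_2^3$ was used in Ref.~\cite{ABBM} to build an anti-de Sitter flux vacuum of M-theory. Finally, reducing the Hessian of a lattice sum to fourth moments is a standard method for Epstein zeta functions~\cite{Coulangeon}.

\section{The 1-loop potential on flat manifolds}

We start from a supersymmetric type I vacuum in $D$ dimensions, which we call the parent. We compactify it on a flat manifold $X=\R^{D-d}/\Pi$ whose closed geodesics are much longer than the inverse of the mass gap of the parent. Each $\gamma\in\Pi$ acts on the states by a rotation, lifted to spinors, and by a Chan-Paton matrix $\rho(\gamma)\in O(32)$.

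The Klein bottle, annulus and M\"obius strip amplitudes are traces over the parent spectrum with $\gamma$ inserted. The torus sectors whose two twists lie in a common cyclic group unfold to traces of the same kind~\cite{unfold}. The other sectors are worldsheet instantons, which are absent if $X$ is a circle and exponentially small otherwise. The term $\gamma=1$ vanishes by supersymmetry. Integrating the heat kernel $(4\pi t)^{-D/2}e^{-|x-\gamma x|^2/4t-\mu^2t}$ of each state of mass $\mu$ against $-dt/2t$, one finds, as in field theory~\cite{DZ,BM},
\be
\V=-\frac{\Gamma(\frac D2)}{2\pi^{D/2}}\sum_{\gamma\ne1}\int_X\frac{d^{D-d}x}{|x-\gamma x|^D}\sum_\mu \Str_\mu(\gamma)\,\Hc_{\frac D2}\Big(\frac\mu2|x-\gamma x|\Big).
\label{master}
\ee
Here $\Str_\mu$ is the supertrace at mass $\mu$, and
\be
\Hc_\nu(z)=\frac1{\Gamma(\nu)}\int_0^\infty\frac{du}{u^{1+\nu}}\,e^{-\frac1u-z^2u}=1-\frac{z^2}{\nu-1}+\cdots
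\ee
decreases monotonically and decays exponentially. The massive levels are thus exponentially suppressed, together with their derivatives with respect to the moduli. The symbol $\simeq$ means equality up to such terms. We work in the string frame. At fixed $d$-dimensional dilaton, the Einstein frame potential differs by a constant factor.

The massless states of the parent fill $({\bf 8}_v-{\bf 8}_s)\otimes({\bf 8}_v\oplus\g)$, where $\g$ is the open string gauge algebra. In terms of $Spin(8)$ characters,
\be
\Str_0(\gamma)=\big(\chi_v(\gamma)-\chi_s(\gamma)\big)\big(\chi_v(\gamma)+\tr\!_\g\,\gamma\big).
\label{str}
\ee
We need four cases:
\be
\begin{array}{c|cccc}
 & 1 & (-1)^F & \mbox{rotation by $\pi$ in one plane} & \mbox{by $\pi$ in two planes}\\ \hline
\chi_v & 8 & 8 & 4 & 0\\
\chi_v-\chi_s & 0 & 16 & 4 & 0
\end{array}
\label{chars}
\ee
The last two columns hold for both lifts to spinors, since $\chi_s=0$ there.

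Suppose first that $X$ is a circle of length $\pi/M$, with twist $g$. Setting $z_s=\sum_{k\ {\rm odd}>0}k^{-s}$, Eq.~(\ref{master}) becomes
\be
\V=-\frac{\xi_dM^d}{2z_{d+1}}\sum_{k\ge1}\frac1{k^{d+1}}\sum_\mu{\rm Re}\,\Str_\mu(g^k)\,\Hc_{\frac{d+1}2}\Big(\frac{\pi k\mu}{2M}\Big),\qquad
\xi_d=\frac{2z_{d+1}\Gamma(\frac{d+1}2)}{\pi^{\frac{3d+1}2}}.
\label{circle}
\ee
If $g$ is $(-1)^F$ times a WL of order 2, this gives back $\V\simeq(n_F-n_B)\xi_dM^d$.

Suppose next that $D=10$ and that $\Pi=\Lambda$ is a lattice. Call $w\in\Lambda$ \emph{odd} if the fermions are antiperiodic along it. Let $\chi=\tr\rho$, so that $\tr\!_\g\,w=\half(\chi(w)^2-\chi(2w))$. If $\rho(w)^2=1$ for all $w$, then
\be
\V\simeq\frac{96}{\pi^5}\,{\rm Vol}(X)\sum_{w\ {\rm odd}}\frac{16-\chi(w)^2}{|w|^{10}}.
\label{torus}
\ee

Perturbation theory allows any flat $O(32)$ bundle. We say that a background \emph{obeys the non-perturbative conditions} if $\rho$ lifts to $Spin(32)$ and the Chern-Simons invariants of the gauge and spin connections both vanish. The Bianchi identity of the RR 3-form is then solved with zero flux. On a torus, these are the conditions of Refs.~\cite{deBoer,APP}.

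\section{Wilson line stability in 9 and 8 dimensions}

We first show that in $d=9,8$, with one large direction, every tachyon free configuration has $\V<0$. This extends the analysis of Ref.~\cite{ADLP} to bundles without vector structure.

The fermions are chiral, so the internal space is orientable and hence a torus. Supersymmetry is broken only if $g$ is $(-1)^F$ times a gauge transformation $h\in O(32)$, in which case
\be
\V\simeq-\frac{8\,\xi_dM^d}{z_{d+1}}\sum_{k\ {\rm odd}>0}\frac{8+\tr\!_\g\,h^k}{k^{d+1}}.
\label{v98}
\ee
In $d=9$, $\g=so(32)$. In $d=8$, $\g$ is the commutant of the WL $W$ along the small circle, and $hWh^{-1}=\pm W$, with the minus sign for bundles without vector structure. The eigenvalues $\pm1$ of $W$ give at most two factors $so(p)$, and the complex eigenvalues give factors $u(m)$. Factors exchanged by $h$ do not contribute for odd $k$. A factor $u(m)$ on whose fundamental representation $h$ acts linearly contributes the squared modulus of a trace, which is non-negative. Two cases remain. In both, we use $\delta=\sum_{k\ {\rm odd}\ge3}k^{-7}<5\times10^{-4}$.

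$\bullet$ \emph{A factor $so(p)$ preserved by $h$.} The eigenvalues of $h$ in this block are $N$ pairs $e^{\pm i\theta_r}$, together with $f\le2$ distinct unpaired signs, whose sum $\varphi$ satisfies $|\varphi|\le1$. Define
\be
c_r^{(k)}=2\cos k\theta_r,\qquad y_r^{(k)}=c_r^{(k)}\Big(\varphi+\sum_{s\ne r}c_s^{(k)}\Big),\qquad |y_r^{(k)}|\le60.
\ee
For odd $k$,
\be
\tr\!_{so(p)}\,h^k=N+\half\sum_ry_r^{(k)}+\frac\varphi2\sum_rc_r^{(k)}+\frac{\varphi^2-f}2.
\ee
The condition $\partial^2\V/\partial\theta_r^2\ge0$ reads $\sum_kk^{1-d}y_r^{(k)}\ge0$. It implies $y_r^{(1)}\ge-60\delta>-0.03$, and therefore $\tr\!_{so(p)}\,h\ge-1-0.015N$.

$\bullet$ \emph{A factor $u(m)$ on which $h$ acts antilinearly.} This happens only without vector structure and for the eigenvalues $\pm i$ of $W$. There is then no contribution of the previous type. By the normal form of antiunitary operators~\cite{Wigner}, the eigenvalues of $h^2$ on $\mathbb C^m$ are at most 8 pairs $e^{\pm i\theta_r}$, whose angles are WL moduli, and $\eta\le1$ unpaired eigenvalue $1$. For odd $k$,
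\be
\tr\!_{u(m)}\,h^k=-\tr\!_{\mathbb C^m}\,h^{2k}=-\eta-2\sum_r\cos k\theta_r.
\ee
Now $\partial^2\V/\partial\theta_r^2\ge0$ implies $\cos\theta_r\le\delta$, so that $\tr\!_{u(m)}\,h\ge-1-16\delta$.

There are at most 16 pairs in all, so in every case $\tr\!_\g\,h\ge-2.24$. Moreover, each block of $p$ $\half$-branes contributes at least $-p/2$ for any odd $k$, so $\tr\!_\g\,h^k\ge-16$. The sum in Eq.~(\ref{v98}) is therefore at least $5.76-8\delta>0$, and $\V<0$.

\section{Wilson line stability and positive potential in 7 and 6 dimensions}

In $d=7$ there is room for a rotation. Take as parent type I on $T^2$, with periodic fermions and WLs
\be
\rho(t)=\bigoplus_{r=1}^{16}e^{2\pi J\,a_r\cdot t},\qquad t\in\Z^2,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\ee
The $a_r$ are generic. In the T-dual picture, the 32 $\half$-branes sit at distinct points $\pm a_r$, and $\g=u(1)^{16}$. Let $g$ be the rotation $R=-1$ of $T^2$, accompanied by
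\be
\rho(g)=\bigoplus_{r=1}^{16}\diag(1,-1)\in SO(32).
\ee
Since $\rho(g)\rho(t)\rho(g)^{-1}=\rho(-t)$ for all $a_r$, this defines a family of flat bundles on the smooth manifold $T^3/\Z_2$. The twist acts as $-1$ on $\g$, while $g^2=(-1)^F$. From Eqs.~(\ref{str}) and~(\ref{chars}),
\be
\Str_0(g^k)=\begin{cases}4\,(4-16)=-48,& k\mbox{ odd},\\ 16\,(8+16)=384,& k\equiv2\bmod4,\\ 0,& k\equiv0\bmod4.\end{cases}
\ee
Inserting these values in Eq.~(\ref{circle}), we obtain
\be
\V\simeq-\half\Big(-48+\frac{384}{2^8}\Big)\xi_7M^7=\frac{93}4\,\xi_7M^7>0.
\label{v7}
\ee

To check stability, we list all tree-level massless scalars. In the open string sector, they are the $g$-invariant elements of $\R^3\otimes\g$. The components along the large circle are projected out, and those along $T^2$ are the 32 parameters $a_r$. In the closed string sector, they are the dilaton, $M$, the metric of $T^2$ and the RR 2-form along $T^2$. At fixed $M$, Eq.~(\ref{v7}) is independent of all of them. There is thus neither a tadpole nor a tachyon in these directions, and we have a positive minimum. By the previous section, 7 is the largest dimension in which this can happen with one large direction.

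In $d=6$, the value of the minimum can be varied. The parent is now type I on $T^3$, and $R=\diag(-1,-1,1)$. We use two kinds of blocks:

$(i)$ $j$ blocks of size 2 as above, with $a_r=(a_r^1,a_r^2,0)$, so that $Ra_r=-a_r$;

$(ii)$ $m$ blocks of size 4, describing $\half$-branes at $\pm b_s$ and $\pm Rb_s$,
\be
\rho(t)=\begin{pmatrix}e^{2\pi J\,b_s\cdot t}&0\\0&e^{2\pi J\,(Rb_s)\cdot t}\end{pmatrix},\qquad
\rho(g)=\begin{pmatrix}0&e^{J\phi_s}\\ 1&0\end{pmatrix}.
\ee
Here $j=16-2m$ and $0\le m\le8$. The background has generic $a_r$, all $b_s$ equal to a generic $b$, and all $\phi_s$ equal. Hence $\g=u(1)^j\oplus u(m)\oplus u(m)$. The twist acts as $-1$ on $u(1)^j$ and exchanges the two $u(m)$ factors, leaving a gauge group $U(m)$ in 6 dimensions.

The massless open string scalars are the $g$-invariant elements of $\R^4\otimes\g$. They consist of the $2j$ parameters $a_r$ and four adjoints of $U(m)$, whose Cartan components are $b_s$ and $\phi_s$. When the $b_s$ are separated, the off-diagonal multiplets of the two $u(m)$'s acquire masses $\mu_{ss'}$ proportional to $|b_s-b_{s'}|$. The odd powers of $g$ have vanishing trace on these two factors. For even $k$, $g^k$ multiplies the multiplet $(s,s')$ by the gauge phase $e^{ik(\phi_s-\phi_{s'})/2}$. A translation along the third circle may be included in $g$. It only shifts $\phi_s$ linearly in $b_s$, and we absorb it in $\phi_s$. Keeping the full dependence on these light multiplets, Eq.~(\ref{circle}) gives
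\be
\V\simeq-\frac{\xi_6M^6}{2z_7}\bigg\{4(4-j)z_7+\!\!\sum_{k\equiv2\,(4)}\frac{16}{k^7}\Big[8+j+2\sum_{s,s'=1}^m\cos\frac{k(\phi_s-\phi_{s'})}2\;\Hc_{\frac72}\Big(\frac{\pi k\mu_{ss'}}{2M}\Big)\Big]\bigg\}.
\label{v6full}
\ee
Each term of the sum over $s,s'$ is at most 1, with equality in the background. The background is therefore a local minimum. The terms with $s\ne s'$ decrease quadratically in $b_s-b_{s'}$ and $\phi_s-\phi_{s'}$. By gauge invariance, the four adjoints of $SU(m)$ are all massive. The value at the minimum is
\be
\V\simeq-\half\Big[4(4-j)+\frac{8+j+2m^2}8\Big]\xi_6M^6=\frac{(5-m)(36+m)}8\,\xi_6M^6.
\label{v6}
\ee
It is independent of the other scalars, which are flat directions. It is positive for $m\le4$, exponentially suppressed for $m=5$, and negative for $m\ge6$.

Two remarks complete this section.

$\bullet$ All these models obey the non-perturbative conditions. Sending $a_r$, $b_s$ and $\phi_s$ to zero deforms the connection, through flat connections, to one pulled back from the large circle. Its holonomy has 16 eigenvalues $+1$ and 16 eigenvalues $-1$, so it lifts to $Spin(32)$. The spin connection is also pulled back from that circle. Chern-Simons invariants vanish for such pull-backs, and they are constant in continuous families of flat connections.

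$\bullet$ The twist has eigenvalues $\pm i$ on fermions, so these models have \emph{no massless fermions}, and the sign of $\V$ is not that of $n_F-n_B$. This gives a check of the zero at $m=5$. There, the massless level of the parent contains 252 periodic bosons, 260 antiperiodic bosons and 512 fermions. The sum $\sum_k\cos(k\theta)/k^7$ equals $\zeta(7)$ times $1$, $-\frac{63}{64}$, $-\frac{63}{8192}$ for $\theta=0,\pi,\frac\pi2$, and indeed
\be
252-260\times\frac{63}{64}+512\times\frac{63}{8192}=0.
\ee
The cancellation is between different Kaluza-Klein towers. Other vacua with vanishing 1-loop energy and no Bose-Fermi degeneracy were constructed in Ref.~\cite{Satoh}.

\section{Closed string moduli stability in 4 and 3 dimensions}

The metric moduli were flat so far because only one direction was large. We now take all $n=10-d$ directions large, with $\Lambda=\Z^n$ and fermions antiperiodic along each basis vector $e_i$. Thus $w$ is odd when $\sum_iw_i$ is odd. We write the metric as $G=(\pi/M)^2e^H$, where the symmetric traceless matrix $H$ contains the shape moduli. Fixing $M$ means fixing the volume.

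In both examples below, the potential is a positive multiple of
\be
F(H)=\sum_{w\in{\cal D}}\big(w^Te^Hw\big)^{-5},
\ee
where ${\cal D}\subset\Z^n\setminus\{0\}$ is invariant under signed permutations. Let $\hat w=w/|w|$, with the Euclidean norm on $\Z^n$, and let $\langle\cdot\rangle$ be the average over ${\cal D}$ with weight $|w|^{-10}$. Then
\be
\frac{F(H)}{F(0)}=1-5\langle\hat w^TH\hat w\rangle+15\big\langle(\hat w^TH\hat w)^2\big\rangle-\frac52\langle\hat w^TH^2\hat w\rangle+{\cal O}(H^3).
\ee
Define $\kappa=\langle\sum_i\hat w_i^4\rangle$. By symmetry, $\langle\hat w_i\hat w_j\rangle=\delta_{ij}/n$ and $\langle\hat w_i^4\rangle=\kappa/n$, while $\langle\hat w_i^2\hat w_j^2\rangle=(1-\kappa)/(n(n-1))$ for $i\ne j$. The other fourth moments vanish. Splitting $H$ into diagonal and off-diagonal parts, we obtain
\be
\begin{gathered}
F(H)=F(0)\big[1+A\,\tr H_{\rm d}^2+B\,\tr H_{\rm o}^2+{\cal O}(H^3)\big],\\
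A=\frac{15(n\kappa-1)}{n(n-1)}-\frac5{2n},\qquad B=\frac{30(1-\kappa)}{n(n-1)}-\frac5{2n}.
\end{gathered}
\label{hess}
\ee
To bound $\kappa$, we use $1/n\le\sum_i\hat w_i^4\le1$, together with Jacobi's formula for the number of vectors of squared length $N\ge1$ in $\Z^6$,
\be
r_6(N)=\sum_{q|N}\big(16\,\chi_4(N/q)-4\,\chi_4(q)\big)q^2\le20\,\frac{\pi^2}8N^2<25N^2,
\label{jacobi}
\ee
where $\chi_4$ is the non-trivial character modulo 4.

\subsection{Four dimensions}

For the $SO(1)^{32}$ models, $\chi(w)=0$ on all odd vectors. The sum~(\ref{torus}) is then dominated by the vectors $\pm e_i$, which push $\kappa$ towards 1 and $B$ towards negative values. The idea is to remove these vectors, by arranging that $\chi(e_i)=4$.

Label the 64 orientifold planes of the T-dual torus by $a\in\Z_2^6$, and let $\epsilon=(1,\dots,1)$. A $\half$-brane at $a$ contributes $(-1)^{a\cdot w}$ to $\chi(w)$. The planes form 32 pairs $\{a,a+\epsilon\}$. Put one $\half$-brane on each of the six planes $a=e_i$. Among the 26 pairs that contain no $e_i$, choose any 13, and put one $\half$-brane on both planes of each. This uses $6+26=32$ $\half$-branes.

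All of them sit on distinct planes. No generator of $so(32)$ commutes with $\rho$, so there is no massless open string scalar. Each $\rho(e_i)$ has $1+13$ eigenvalues $-1$ and belongs to $SO(32)$. For odd $w$, the 13 pairs cancel in the trace. If $w$ has $h$ odd entries,
\be
\chi(w)=\sum_{i=1}^6(-1)^{w_i}=6-2h,\qquad 16-\chi(w)^2=\begin{cases}16,&h=3,\\0,&h=1,5.\end{cases}
\ee
Since $|w|^2\equiv h\bmod4$, Eq.~(\ref{torus}) becomes
\be
\V\simeq\frac{1536}{\pi^9}\,M^4F(H)>0,\qquad{\cal D}=\{w\in\Z^6:\ |w|^2\equiv3\bmod4\}.
\ee
For $n=6$, Eq.~(\ref{hess}) gives $A=3\kappa-\frac{11}{12}$ and $B=\frac7{12}-\kappa$.

The first shell of ${\cal D}$ has 160 vectors, with $|w|^2=3$ and $\sum_i\hat w_i^4=\frac13$. It contributes $160/243>0.658$ to $F(0)$. By Eq.~(\ref{jacobi}), the other shells contribute less than
\be
25\sum_{N=7,11,\dots}\frac1{N^3}\le25\Big(\frac1{7^3}+\frac1{11^3}+\frac14\int_{11}^\infty\frac{dx}{x^3}\Big)<0.118.
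\ee
Their share $\tau$ of the total weight is thus below $\frac16$. From $\frac13-\frac\tau6\le\kappa\le\frac13+\frac{2\tau}3$, we conclude that
\be
A\ge\frac1{12}-\frac\tau2>0,\qquad B\ge\frac14-\frac{2\tau}3>0.
\ee
The cubic torus is a strict minimum, and \emph{all 20 shape moduli are massive}. The RR moduli $C_{IJ}$ stay flat, because no perturbative state is charged under the RR 2-form.

This model has WLs in $SO(32)$, which is the requirement of Refs.~\cite{P,ADLP}, but it fails the stronger conditions of Ref.~\cite{APP}. Indeed, the lifts to $Spin(32)$ of the $\rho(e_i)$ square to $-1$, since each has 14 eigenvalues $-1$. The lift of $\rho(e_1+e_2+e_3)$, which has 16 such eigenvalues, squares to $+1$. The lifts therefore cannot all commute.

\subsection{Three dimensions}

With one more internal direction, both this defect and the RR moduli can be removed. This time we keep the vectors $\pm e_i$ in the sum, and project out the off-diagonal moduli.

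\paragraph{The manifold.} Label the coordinates of $\R^7$ by $k\in\Z_7$. For $j\in\Z_7$, let $R_j$ fix $x^{j+1},x^{j+2},x^{j+4}$ and reverse the other four coordinates. With the identity, these matrices form the standard subgroup $K\cong\Z_2^3$ of $G_2$. Their diagonal entries $\sigma_k(R)$ are the seven non-trivial characters of $K$. Let $\Pi$ be generated by $\Lambda=\Z^7$ and the maps
\be
\gamma_R:\quad x^k\longmapsto\sigma_k(R)\,x^k+\frac{1-\sigma_{k+1}(R)}4,\qquad R\in K.
\ee
Modulo $\Lambda$, they compose like the elements of $K$. On the three directions that it does not reverse, $\gamma_{R_j}$ shifts $x^{j+2}$ and $x^{j+4}$ by $\half$ and leaves $x^{j+1}$ alone. Hence the action is free, $X=T^7/K$ is smooth, and
\be
\gamma_{R_j}^2=e_{j+2}+e_{j+4}.
\label{squares}
\ee
The $\sigma_k$ are distinct and non-trivial, so $X$ has no harmonic 1-form or 2-form, and $H$ is diagonal. The closed string moduli are the dilaton, $M$ and six shape moduli.

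\paragraph{The bundles.} The group $\Pi/2\Lambda$ is a central extension of $K$ by $\Lambda/2\Lambda=\Z_2^7$, and it has exponent 4. Its commutator subgroup is generated by three elements, since $K$ has three generators. These commutators have an even sum of coordinates, by Eq.~(\ref{squares}) and $[\gamma,\gamma']\equiv\gamma^2+\gamma'^2+(\gamma\gamma')^2$. There are therefore four independent characters of $\Lambda/2\Lambda$ that are trivial on commutators, and the fourth can be taken to be $(-1)^{\sum_kw_k}$. They extend to characters $\psi_1,\dots,\psi_4$ of $\Pi$, valued in the fourth roots of unity. By Eq.~(\ref{squares}), $\psi_4$ is real.

Since $G_2$ is simply connected, $K$ lifts to $Spin(7)$. We multiply this lift by $\psi_4$, which makes the fermions antiperiodic along each $e_k$. For the gauge bundle, we take
\be
\rho=\bigoplus_{\nu\in\{0,1\}^4}\psi_1^{\nu_1}\psi_2^{\nu_2}\psi_3^{\nu_3}\psi_4^{\nu_4},
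\ee
where each of the 16 phases is viewed as an $SO(2)$ matrix. On $\Lambda$, these phases are 16 distinct real characters. The commutant of $\rho(\Lambda)$ is thus $so(2)^{16}$, and $\Pi$ acts trivially on it. Massless open string scalars would be invariant elements of $\R^7\otimes so(2)^{16}$. There are none, because $K$ has no invariant vector.

\paragraph{The potential.} Every element of $\Pi$ outside $\Lambda$ rotates two planes by $\pi$, so its massless supertrace vanishes by Eq.~(\ref{chars}). Only translations are left in Eq.~(\ref{master}), and Eq.~(\ref{torus}) applies, with ${\rm Vol}(X)=(\pi/M)^7/8$. For odd $w$, $\chi(w)=2\prod_i(1+\psi_i(w))=0$. Hence
\be
\V\simeq\frac{192}{\pi^8}\,M^3F(H)>0,\qquad{\cal D}=\{w\in\Z^7:\ |w|^2\mbox{ odd}\}.
\ee
Only $A=\frac5{14}(7\kappa-2)$ matters. The 14 vectors $\pm e_k$ have $\sum_i\hat w_i^4=1$ and contribute 14 to $F(0)$. By Eq.~(\ref{jacobi}), the number of vectors of squared length $N$ in $\Z^7$ is at most $(2\sqrt N+1)\,25N^2\le75N^{5/2}$. The other shells therefore contribute less than
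\be
75\sum_{N\ {\rm odd}\ge3}N^{-\frac52}\le75\Big(3^{-\frac52}+\half\int_3^\infty x^{-\frac52}dx\Big)<10.
\ee
It follows that $\kappa>\frac{14}{24}$, so $A>0$. \emph{All six shape moduli are massive, and there is no WL or RR modulus.} Apart from the dilaton and $M$, the only massless propagating bosons are the 16 open string photons, which are dual to compact scalars in 3 dimensions.

\paragraph{The non-perturbative conditions.} For a flat connection whose holonomy factors through a finite group $Q$, the Chern-Simons invariant is the pull-back of the class $p_1/2\in H^4(Q,\Z)\cong H^3(Q,U(1))$.

The gauge bundle factors through $Q=\Z_4^4$, with weights $\nu$. Their sum $(8,8,8,8)$ is even, so $\rho$ lifts to $Spin(32)$. In terms of the generators $u_i$ of $H^2(Q,\Z)$, which have order 4,
\be
\frac{p_1}2=\half\sum_\nu(\nu\cdot u)^2=4\sum_{i\le i'}u_iu_{i'}=0.
\ee

The spin connection factors through $Q=K\times\Z_2$. The group $H^4(Q,\Z)$ has exponent 2, so $p_1/2$ is determined by its reduction modulo 2. This reduction is the Stiefel-Whitney class $w_4$, which depends on $K$ only. The invariant thus comes from $H^3(K,U(1))$, which is the image of $H^3(K,\Z_2)$, the space of cubic polynomials on $K$. It is enough to show that all quadratic polynomials pull back to zero on $X$.

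For $a\in\Z_2^7$, the quadratic form $q_a(R)=a\cdot\gamma_R^2\bmod2$ is the class of a central extension of $K$ that is a quotient of $\Pi$. Its pull-back to $\Pi$ therefore vanishes. By Eq.~(\ref{squares}), $q_a=0$ only if all entries of $a$ are equal. The $q_a$ thus span a space of dimension 6, which is the whole space of quadratic forms on $K$. Both Chern-Simons invariants vanish, as required.

\section{Conclusion and remarks}

At fixed $M$ and dilaton, type I string theory has tachyon free minima of arbitrary sign in $d=6$ and positive ones in $d=7$. They obey the non-perturbative conditions, and with one large direction there is no non-negative minimum in higher dimension. When all directions are large, a positive potential can also stabilize the whole shape of the internal space, as we have shown in $d=4$ and $d=3$. These last minima are non-degenerate in the shape moduli. Exponentially suppressed terms can only displace them slightly.

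Several limitations remain. As in Refs.~\cite{P,ADLP}, the dilaton and $M$ have tadpoles when $\V\ne0$, so these backgrounds are not de Sitter vacua, and we have not studied tunnelling. In $d=7,6$, some open string moduli are flat rather than massive, and we make no claim about the exponentially small potential along the flat directions. We have not found an exponentially suppressed minimum in $d=7$. Finally, our four-dimensional model is consistent in perturbation theory only. Whether a four-dimensional type I model can have massive shape moduli, positive energy and a $Spin(32)/\Z_2$ bundle at the same time is left open.

\end{document}
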